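\documentclass[twocolumn,10pt,amsmath,amssymb,showkeys,aps,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Counting the Oscillatory Quasinormal Modes of Regular BTZ Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the structure of the massless scalar quasinormal spectrum of regular BTZ black holes, whose bifurcations were recently found numerically. Let $M$ be the mass parameter, $\ell$ the core radius in AdS units, $m$ the harmonic index, and $N=\lfloor m/(2\ell\sqrt M)\rfloor$. We prove that the spectrum consists of one purely imaginary mode between the $k$th and $(k+1)$th Matsubara frequencies for each $k>2N$, together with exactly $2N$ further modes. At most $N$ pairs can therefore oscillate, and this bound is attained for every $N$. The result holds for an infinite-dimensional family of Lovelock towers, and follows from writing the pole-skipping determinants as sums of squares. For the simplest tower we also obtain modes in closed form, a mode-free interval on the imaginary axis, and infinitely many exceptional points. We show that the near-horizon concavity criterion proposed for the bifurcation threshold is not exact, and that the threshold does not saturate at $\sqrt3/2$ in the eikonal limit.
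\end{abstract}

\keywords{Quasinormal modes, Regular BTZ black holes, Exceptional points, Pole skipping, Lovelock gravity}
\maketitle

\section{Introduction}\label{sec1}

A perturbed black hole relaxes through its quasinormal modes (QNMs), so the ringdown carries information about any modification of the geometry~\cite{BCS}. Modifications that remove the central singularity are of particular interest. They arise in higher dimensions from infinite towers of curvature corrections~\cite{BCH}. Fernandes~\cite{Fernandes} obtained a $(2+1)$-dimensional version, in which the Ba\~nados--Teitelboim--Zanelli (BTZ) black hole~\cite{BTZ} acquires a de Sitter core of radius $\ell$.

The scalar QNMs of the BTZ solution are known exactly, and all of them oscillate when $m\ne0$~\cite{CL}. Hegde, Juri\'c and Naveena Kumara~\cite{HJK} computed the lowest overtones of the simplest regular solution numerically, for $m=0,1,2$ and $M=1$. They found that complex pairs reach the imaginary axis as $\ell$ grows and split into purely imaginary branches. Following Ref.~\cite{Aragon}, they associated the first bifurcation with a change of concavity of the potential at the horizon. This gives
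\begin{equation}\label{concave}
\ell_{\rm crit}(m)=\frac{\sqrt3\,m}{2\sqrt{m^2+3}},
\end{equation}
which tends to $\sqrt3/2$ at large $m$. They left open how far the pattern extends to other towers.

The closest analytic work is that of Chen, Hikida and Koga~\cite{CHK}. They used complex WKB methods to find highly damped modes, including purely imaginary ones, of Hayward-type AdS black branes at zero momentum. In three dimensions their metric is the one studied in Ref.~\cite{HJK}. Such asymptotics do not control low overtones or count oscillatory modes.

We build on two further lines of work. The Jost function of an AdS black hole has poles at the Matsubara frequencies and zeros at the QNMs, which leads to product formulas~\cite{FL,DIKZ,CuiLiu}. Its residues are proportional to the pole-skipping determinants of Ref.~\cite{BDV}, whose zeros have been used to constrain and reconstruct QNMs~\cite{AK,GLP}.

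In this work we use the \emph{signs} of these determinants. We show that above the frequency $m/\ell$ each is a sum of squares. This forces a purely imaginary mode between consecutive Matsubara frequencies, and a growth estimate then counts all remaining modes exactly (Theorem~\ref{thm1}). For the simplest tower we show that the count is sharp, prove that infinitely many bifurcations occur, and correct Eq.~\eqref{concave} and its eikonal limit (Theorem~\ref{thm2}). No numerical computation enters the proofs.

Section~\ref{sec2} specifies the geometries and Sec.~\ref{sec3} sets up the spectral problem. Sections~\ref{sec4} and~\ref{sec5} develop the two methods. The theorems are proved and discussed in Sec.~\ref{sec6}, and Sec.~\ref{sec7} concludes. The analytic estimates are in Appendices~\ref{app1} and~\ref{app2}.

\section{Regular BTZ black holes from a class of infinite towers}\label{sec2}

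We set the bare AdS radius to one. The static solutions of Ref.~\cite{Fernandes} are
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\phi^2,\qquad f=r^2h(u),
\end{equation}
where $u=1-r_{\rm h}^2/r^2$, $r_{\rm h}=\sqrt M$, and
\begin{equation}\label{tower}
\sum_{n\ge1}c_n(-\ell^2)^{n-1}h^n=u,\qquad c_1=1 .
\end{equation}
The horizon is at $u=0$, the boundary at $u=1$ and the center at $u=-\infty$. The temperature is $r_{\rm h}/2\pi$.

Write $h=u/a(u)$. We call the tower \emph{admissible} if
\begin{equation}\label{adm}
a(u)=1-u\int\frac{d\mu(t)}{1-tu},\qquad a(1)>0,
\end{equation}
where $\mu$ is a finite positive measure on some interval $[0,t_0]$, $t_0<1$, with $\mu(\{0\})=\ell^2>0$. Then $h$ is increasing on $(-\infty,1]$, and the effective AdS radius is $L_{\rm eff}=\sqrt{a(1)}$. As $u\to-\infty$ we have $a\sim-\ell^2u$. Hence $f\sim-r^2/\ell^2$, and $\ell$ is the radius of the core.

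Every such measure defines couplings $c_n$ by inversion of $h(u)$. Two examples are the following.
\begin{itemize}
\item For $c_n=1$, the case of Ref.~\cite{HJK}, one has $a=1-\ell^2u$ and $\mu=\ell^2\delta_0$, with $0<\ell<1$.
\item For $c_n=n$ and $\ell<1/2$, one has $a=1-v-vC(v)$ with $v=\ell^2u$. Here
\[
C(v)=\frac{1-\sqrt{1-4v}}{2v}=\int_0^4\sqrt{\frac{4-x}{x}}\,\frac{dx}{2\pi(1-xv)},
\]
so $\mu$ is $\ell^2\delta_0$ plus a positive density on $[0,4\ell^2]$.
\end{itemize}

\section{Scalar Perturbations}\label{sec3}

For a massless field $e^{-i\omega t+im\phi}R$ with $m\ge0$, put
\begin{gather}
s=-\frac{i\omega}{r_{\rm h}},\qquad q=\frac{m}{r_{\rm h}},\nonumber\\
K=\frac{s^2}{4},\qquad \gamma=\frac{s^2\ell^2-q^2}{4}.
\end{gather}
The Matsubara frequencies are $s=-1,-2,\dots$. A purely imaginary mode has $s=-\sigma$ with $\sigma$ real. All other modes come in conjugate pairs in $s$, and we call them oscillatory.

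With a prime for $d/du$, the Klein--Gordon equation is
\begin{equation}\label{radial}
4(1-u)(hR')'=(s^2/h+q^2)R .
\end{equation}
In terms of $P=-hR'$ it becomes
\begin{equation}\label{system}
uR'=-aP,\quad uP'=-bR,\quad b=\frac{Ka+q^2u/4}{1-u}.
\end{equation}
Expand $a=\sum a_ju^j$ and $b=\sum b_ju^j$, so that $a_0=1$ and $b_0=K$. The ingoing solution is
\[
(R,P)=\sum_{n\ge0}(R_n,P_n)u^{\nu_n},\qquad \nu_n=n+\frac s2,
\]
with $R_0=1$ and $P_0=-s/2$. Define $A_n=\sum_{j=1}^na_jP_{n-j}$ and $B_n=\sum_{j=1}^nb_jR_{n-j}$. Then
\begin{equation}\label{rec0}
\nu_nR_n+P_n+A_n=0,\quad \nu_nP_n+KR_n+B_n=0 ,
\end{equation}
or equivalently
\begin{equation}\label{rec}
\begin{aligned}
n(n+s)R_n&=B_n-\nu_nA_n,\\
n(n+s)P_n&=KA_n-\nu_nB_n .
\end{aligned}
\end{equation}

The exponents of Eq.~\eqref{radial} at $u=1$ are $0$ and $1$, so $R$ has a finite limit there. We define the Jost function and its regularized version by
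\begin{equation}
F(s)=\lim_{u\to1}R,\qquad D(s)=\frac{F(s)}{\Gamma(1+s)} .
\end{equation}
The QNMs with Dirichlet boundary condition are the zeros of $D$, counted with multiplicity. A multiple zero is an exceptional point. For the BTZ solution, Gauss's summation formula gives
\begin{equation}\label{btz}
D(s)=\frac{1}{\Gamma\!\left(1+\frac{s+iq}{2}\right)\Gamma\!\left(1+\frac{s-iq}{2}\right)} .
\end{equation}

The following facts are proved in Appendix~\ref{app1}.

\begin{lemma}\label{lem1}
For an admissible tower:

(a) $D$ is entire, of order at most one, and real on the real axis. It is positive for $s\ge0$ and has no zeros with ${\rm Re}\,s\ge0$. For $c_n=1$ it is jointly analytic in $(s,\ell^2,q^2)$, including at $\ell=0$.

(b) There are $\delta>0$ and a real constant $y_*$ such that, as $|s|\to\infty$ with $|\arg s|\le\pi/2+\delta$,
\begin{equation}\label{asym}
F(s)=e^{y_*s}\sqrt{\frac{2}{\pi a(1)s}}\,\bigl[1+O(|s|^{-1})\bigr].
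\end{equation}
\end{lemma}

\section{Matsubara Sign Method}\label{sec4}

Fix an integer $k\ge1$. By Eq.~\eqref{rec}, the first coefficient with a pole at $s=-k$ is $R_k$. Its residue is
\begin{equation}
C_k=\frac1k\Bigl(B_k-\frac k2A_k\Bigr)\Big|_{s=-k},
\end{equation}
which is the $k$th pole-skipping determinant up to normalization. The residue of $P_k$ is $-kC_k/2$. The residues of the later coefficients obey Eq.~\eqref{rec0} for $s=+k$, because $K$ is even in $s$. Hence ${\rm Res}_{s=-k}F=C_kF(k)$, and
\begin{equation}\label{Dk}
D(-k)=(-1)^{k-1}(k-1)!\,F(k)\,C_k .
\end{equation}
Since $F(k)>0$, the sign of $D(-k)$ is fixed by that of $C_k$.

\begin{lemma}\label{lem2}
Let the tower be admissible. If $k$ is odd, or if $k\ell\ge q$, then $C_k\ge0$. In either case $C_k>0$ unless $k\ell=q$.
\end{lemma}

\begin{proof}
Set $s=-k$, so that $\gamma=(k^2\ell^2-q^2)/4$.

\emph{Step 1: a quadratic form.} Label the coefficients by their exponent: $\hat R_{\nu_n}=R_n$ and $\hat P_{\nu_n}=P_n$ for $0\le n<k$. Put $\hat R_{k/2}=\hat P_{k/2}=0$, and $a_j=b_j=0$ for $j<0$. For $\nu,\nu'\in\{-k/2,\dots,k/2\}$ define
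\begin{align*}
T_\nu={}&\hat R_{-\nu}\Bigl(\nu\hat P_\nu+\sum_{\nu'}b_{\nu-\nu'}\hat R_{\nu'}\Bigr)\\
&-\hat P_{-\nu}\Bigl(\nu\hat R_\nu+\sum_{\nu'}a_{\nu-\nu'}\hat P_{\nu'}\Bigr),\\
H_{\nu\nu'}={}&b_{-\nu-\nu'}\hat R_\nu\hat R_{\nu'}-a_{-\nu-\nu'}\hat P_\nu\hat P_{\nu'} .
\end{align*}
By Eq.~\eqref{rec0}, $T_\nu=0$ for $\nu<k/2$, while $T_{k/2}=kC_k$. On the other hand,
\[
T_\nu=\nu(\hat R_{-\nu}\hat P_\nu-\hat P_{-\nu}\hat R_\nu)+\sum_{\nu'}H_{-\nu,\nu'} .
\]
The first term is even in $\nu$, so it drops out of $\sum_\nu{\rm sgn}(\nu)T_\nu$. The matrix $H$ is symmetric and vanishes for $\nu+\nu'>0$. Terms with indices of opposite sign therefore cancel as well, leaving
\begin{equation}\label{form}
kC_k=\sum_{\nu,\nu'<0}H_{\nu\nu'}+\sum_{\nu<0}H_{0\nu}.
\end{equation}
The last sum occurs only for even $k$. In that case $T_0=0$ shows that it equals $-H_{00}=\hat P_0^2-K\hat R_0^2$.

\emph{Step 2: moments.} For $j\ge1$, Eqs.~\eqref{adm} and~\eqref{system} give
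\[
a_j=-\int t^{j-1}d\mu,\qquad b_j=K\sum_{i\le j}a_i+\frac{q^2}{4}=\int t^jd\beta,
\]
where $\beta$ is the positive measure
\[
d\beta=\Bigl(Ka(1)+\frac{q^2}{4}\Bigr)\delta_1+K\,\frac{d\mu-\ell^2\delta_0}{1-t}.
\]
Since $a(1)=1-\int d\mu/(1-t)$, the total mass of $\beta$ is $K-\gamma$. Introduce
\[
p(t)=\sum_{\nu<0}\hat P_\nu t^{|\nu|-1/2},\qquad \varrho(t)=\sum_{\nu<0}\hat R_\nu t^{|\nu|}.
\]
For odd $k$, Eq.~\eqref{form} now reads
\begin{equation}\label{odd}
kC_k=\int p^2d\mu+\int\varrho^2d\beta\ \ge0 .
\end{equation}
For even $k$, the second equation in~\eqref{rec0} at $\nu=0$ gives $K\hat R_0=-\int\varrho\,d\beta$. Therefore
\begin{align}
kC_k&=\hat P_0^2+\int p^2d\mu+\int\varrho^2d\beta-\frac1K\Bigl(\int\varrho\,d\beta\Bigr)^2\nonumber\\
&\ge\hat P_0^2+\int p^2d\mu+\frac\gamma K\int\varrho^2d\beta \label{even}
\end{align}
by the Cauchy--Schwarz inequality. This is nonnegative when $\gamma\ge0$.

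\emph{Step 3: strictness.} Suppose that $C_k=0$ and $\gamma\neq0$, with $\gamma>0$ if $k$ is even. Then $p=0$ $\mu$-almost everywhere and $\varrho=0$ $\beta$-almost everywhere. For even $k$ also $\hat P_0=\hat R_0=0$.

It follows that the finite sums $R=\sum_{\nu<0}\hat R_\nu u^\nu$ and $P=\sum_{\nu<0}\hat P_\nu u^\nu$ solve Eq.~\eqref{system} exactly. Indeed, the coefficients of $u^\nu$ in the two equations vanish for $\nu\le0$ by Eq.~\eqref{rec0}. For $\nu>0$ they are $-\int t^{\nu-1/2}p\,d\mu$ and $\int t^\nu\varrho\,d\beta$, which also vanish.

Both sums are nonzero. Let $\nu_R,\nu_P<0$ be their highest exponents, and continue to $u\to-\infty$, where $a\sim-\ell^2u$ and $b\to\gamma$. The first equation in~\eqref{system} gives $\nu_R=\nu_P+1$. The second gives $\nu_R=\nu_P$, a contradiction.
\end{proof}

\section{Transfer-Matrix Method}\label{sec5}

In this section $c_n=1$, $q>0$ and $s=-\sigma<0$. Now $b=(K-\gamma u)/(1-u)$. With $S_n=\sum_{j\le n}R_j$ we have $A_n=-\ell^2P_{n-1}$ and $B_n=(K-\gamma)S_{n-1}$, where $K-\gamma>0$. Define
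\begin{gather*}
\alpha=K\ell^2,\qquad w=\ell\sqrt{K-\gamma},\\
(X_n,Y_n)=n!\,(1+s)_n\Bigl(S_n,\ \frac{\ell P_n}{\sqrt{K-\gamma}}\Bigr),
\end{gather*}
where $(x)_n$ is the rising factorial. Equation~\eqref{rec} becomes
\begin{equation}\label{transfer}
\begin{pmatrix}X_n\\Y_n\end{pmatrix}
=\begin{pmatrix}\nu_n^2-\gamma&\nu_nw\\-\nu_nw&-\alpha\end{pmatrix}
\begin{pmatrix}X_{n-1}\\Y_{n-1}\end{pmatrix},
\end{equation}
with $X_0=1$ and $Y_0=\ell\sqrt{K/(K-\gamma)}$. This $2\times2$ recursion replaces the eight-term relation of Ref.~\cite{HJK}.

The only singularity of $u^{-s/2}R/\Gamma(1+s)$ on the closed unit disc is of type $(1-u)\log(1-u)$. Its Taylor coefficients are therefore $O(n^{-2})$, and Abel's theorem gives
\begin{equation}\label{limit}
D(s)=\lim_{n\to\infty}\frac{X_n}{n!\,\Gamma(n+1+s)} .
\end{equation}
This holds also at negative integers $s$.

\begin{lemma}\label{lem3}
If $0<\sigma\le q/(\sqrt2\,\ell)$, then $D(-\sigma)>0$.
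\end{lemma}

\begin{proof}
The hypothesis says that $g:=-\gamma\ge\alpha$. In particular $w^2=\alpha+\ell^2g<\alpha+g$. For $U^\pm=X\pm Y$, Eq.~\eqref{transfer} reads
\[
2U_n^\pm=(\nu_n^2+g-\alpha)U^\pm_{n-1}+(\nu_n^2\mp2\nu_nw+\alpha+g)U^\mp_{n-1}.
\]
The first coefficient is nonnegative and the second is positive. Since $|Y_0|<X_0$, induction gives $|Y_n|<X_n$ for all $n$.

Equation~\eqref{transfer} then gives $X_n/X_{n-1}=\nu_n^2+O(n)$, and so $Y_n/X_n=O(1/n)$. Substituting back, $X_n/X_{n-1}=n(n+s)[1+O(n^{-2})]$. The limit~\eqref{limit} is therefore positive.
\end{proof}

\begin{lemma}\label{lem4}
Let $\kappa=\sqrt{1+q^2}$. At $\sigma=q/\ell$,
\begin{equation}\label{exact}
D(-\sigma)=-\frac{2}{\sigma\,\Gamma\!\left(\frac{1-\sigma+\kappa}{2}\right)\Gamma\!\left(\frac{1-\sigma-\kappa}{2}\right)} .
\end{equation}
\end{lemma}

\begin{proof}
Here $\gamma=0$ and $\alpha=w^2=q^2/4$, so the matrix in Eq.~\eqref{transfer} has rank one. Thus $(X_n,Y_n)=(\nu_n,-w)Z_n$, with $Z_0=1/\nu_0$ and
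\[
\frac{Z_{n+1}}{Z_n}=\nu_n\nu_{n+1}-w^2=(n+e_+)(n+e_-),
\]
where $e_\pm=(1+s\pm\kappa)/2$. Hence $X_n=(\nu_n/\nu_0)(e_+)_n(e_-)_n$. Insert this in Eq.~\eqref{limit} and use Stirling's formula with $e_++e_-=1+s$.
\end{proof}

\section{Results and Discussions}\label{sec6}

We first describe the whole spectrum for any admissible tower.

\begin{theorem}\label{thm1}
Let the tower be admissible, and let
\begin{equation}
N=\Bigl\lfloor\frac{m}{2\ell\sqrt M}\Bigr\rfloor .
\end{equation}
Counted with multiplicity, the quasinormal spectrum consists of a ladder of purely imaginary modes
\begin{equation}
\omega=-i\sqrt M\,\sigma_k,\qquad k\le\sigma_k<k+1,
\end{equation}
one for each integer $k\ge2N+1$, together with exactly $2N$ further modes. Moreover $\sigma_k>k$ unless $k\ell=q$.

In particular, at most $N$ pairs of modes oscillate. If $m<2\ell\sqrt M$, and so always for $m=0$, all modes are simple and purely imaginary and they strictly interlace the Matsubara frequencies.
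\end{theorem}

\begin{proof}
Every even $k\ge2N+2$ satisfies $k\ell>q$. By Eq.~\eqref{Dk} and Lemma~\ref{lem2}, $(-1)^{k-1}D(-k)\ge0$ for all $k\ge2N+1$. Equality is possible only if $k=2N+1=q/\ell$. We can therefore choose a zero $-\sigma_k$ of $D$ as stated for each $k\ge2N+1$.

To count the other zeros, define
\begin{align}
E(s)&=\prod_{k>2N}\frac{1+s/k}{1+s/\sigma_k},\nonumber\\
Q(s)&=e^{-y_*s}F(s)E(s)\prod_{k=1}^{2N}(s+k).\label{Q}
\end{align}
By the Weierstrass product for $\Gamma$, the function $Q$ equals $D(s)/\prod_{k>2N}(1+s/\sigma_k)e^{-s/k}$ times the exponential of a linear function. So $Q$ is entire of order at most one, and its zeros are precisely the remaining zeros of $D$.

With $J=\bigcup_k[k,\sigma_k]\subset[1,\infty)$ we have
\begin{equation}\label{logE}
\log E(s)=\int_J\frac{s\,dt}{t(t+s)} .
\end{equation}
In the sector $|\arg s|\le\pi/2+\delta$ we have $|t+s|\ge c(t+|s|)$ for some $c>0$. Hence $|\log E|=O(\log|s|)$ there, and by Eq.~\eqref{asym} $Q$ is polynomially bounded in that sector.

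The complementary sector has opening less than $\pi$ and $Q$ has order at most one. The Phragm\'en--Lindel\"of theorem~\cite{Titchmarsh} therefore extends the polynomial bound to the whole plane. Thus $Q$ is a polynomial.

For $s>0$, Eq.~\eqref{logE} gives $1\le E(s)\le1+s$. Together with Eq.~\eqref{asym} this yields
\[
2N-\tfrac12\le\deg Q\le2N+\tfrac12 ,
\]
so $\deg Q=2N$. Finally, if $N=0$ then $Q$ is constant, and $\sigma_1>1$ because $C_1=(1+q^2)/4>0$.
\end{proof}

Among the parameters of the tower, only the core radius enters this count. For the simplest tower we can say more.

\begin{theorem}\label{thm2}
Let $c_n=1$, $0<\ell<1$ and $m\ge1$.

(i) \emph{Gap.} Every purely imaginary mode satisfies $|\omega|>m/(\sqrt2\,\ell)$.

(ii) \emph{Exact modes.} Let $\sigma=2n+1\pm\sqrt{1+q^2}$ with an integer $n\ge0$, and suppose $\sigma>q$. Then $\omega=-i\sqrt M\sigma$ is a QNM at $\ell=q/\sigma$.

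(iii) \emph{Sharpness.} Fix $m$, an integer $N\ge1$ and $x\in(2N,2N+2)$, and set $\ell=m/(x\sqrt M)$. For all large $M$ exactly $N$ pairs oscillate. As $M\to\infty$ they are
\[
\omega=\pm m\sqrt{1-k^2/x^2}-ik\sqrt M+o(1),
\]
with $k=2,4,\dots,2N$.

(iv) \emph{Infinitely many bifurcations.} Suppose that $\sqrt{1+q^2}$ is not an even integer, as is always the case for $M=1$. For each odd $k>q+1$ there is a value
\[
\frac{q}{\sqrt2\,k}<\ell_k\le\frac{q}{k-1}
\]
such that, as $\ell\uparrow\ell_k$, an oscillatory pair merges at an exceptional point on the imaginary axis with $\sigma<k$.

(v) \emph{Eikonal limit.} Fix $\ell$, $M$ and $\varepsilon>0$. There is $c>0$ such that, for all large $m$, at least $cm$ modes satisfy $|\omega-m/L_{\rm eff}|<\varepsilon m$. For all large $m$ the least damped mode oscillates.
\end{theorem}

\begin{proof}
Parts (i) and (ii) follow from Lemmas~\ref{lem3} and~\ref{lem4}.

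(iii) Let $k$ be even. Here $p(0)=0$, $\beta=(K-\gamma)\delta_1$ and $\hat P_0=\ell^2\hat P_{-1}$. The first line of Eq.~\eqref{even} becomes
\[
kC_k=\ell^4\hat P_{-1}^2+\gamma(1-\gamma/K)\varrho(1)^2 .
\]
To first order in $(\ell^2,q^2)$, $D(-k)$ is therefore a multiple of $q^2-k^2\ell^2$. At $\ell=0$, Eq.~\eqref{btz} gives $D=d\,[(s+k)^2+q^2]$ to leading order near $s=-k$, $q=0$, with $d>0$. This fixes the multiple. Putting $q=x\ell$ and using joint analyticity,
\[
D(-k+\ell\eta)=d\,\ell^2(\eta^2+x^2-k^2)+O(\ell^3)
\]
locally uniformly in $\eta$. By Hurwitz's theorem each even $k<x$ yields an oscillatory pair of the stated form. Theorem~\ref{thm1} excludes any others.

(iv) For every $\ell\in[0,1)$ we have $D(0)>0$ and $D(-k)>0$. The second inequality follows from Eq.~\eqref{btz} at $\ell=0$, from Lemma~\ref{lem2} when $\ell\ne q/k$, and from Lemmas~\ref{lem2} and~\ref{lem4} when $\ell=q/k$. At $\ell=0$ there are no real zeros. At $\ell=q/(k-1)<1$, Lemma~\ref{lem2} gives $D(1-k)\le0$.

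Hence there is a smallest $\ell_k\in(0,q/(k-1)]$ at which $D$ vanishes somewhere in $[-k,0]$. By continuity $D\ge0$ on this interval at $\ell=\ell_k$. The zero is interior, so it is multiple. For slightly smaller $\ell$ the nearby zeros are nonreal, by minimality of $\ell_k$. Part (i) gives the lower bound on $\ell_k$.

(v) The first statement is proved in Appendix~\ref{app2}. Taking $\varepsilon<1/(\sqrt2\,\ell)$, it provides modes less damped than any purely imaginary mode allowed by (i).
\end{proof}

These results account for the numerical spectrum in Table~I of Ref.~\cite{HJK}, where $M=1$. For $m=0$ and $\ell=0.2$ the damping rates listed there are $1.671$, $2.477$, $3.381$, $4.703$, $5.334$ and $6.526$, one in each unit interval. For $m=1$ the table has $2,1,0,0,0$ oscillatory pairs at $\ell=0.2,0.4,0.6,0.8,0.99$, and these are exactly the values of $N$. For $m=2$ and $\ell=0.8$ we have $N=1$. Of the three branches reported there, $2.047$ and $2.619$ are the zeros of $Q$, and $3.555$ is the first ladder mode.

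The concavity formula~\eqref{concave} is not exact. Take $m=M=1$ and $\ell=\sqrt2-1$. Then $N=1$, the ladder starts at $k=3$, and $Q$ is a real quadratic. By Theorem~\ref{thm2}(ii) one of its zeros is $s=-(1+\sqrt2)$, so the other is real too. \emph{Every} mode is thus purely imaginary at $\ell=0.41421\ldots$, below the value $\ell_{\rm crit}(1)=0.43301\ldots$ given by Eq.~\eqref{concave}. This agrees with the tabulated data, which show an oscillatory mode at $\ell=0.4$.

The discrepancy is larger at high $m$. By Theorem~\ref{thm2}(v), the least damped mode oscillates for every fixed $\ell<1$ once $m$ is large, so the threshold does not saturate at $\sqrt3/2$. Part (v) also shows that the linear growth of $N$ with $m$ is of the right order.

The scale $m/\ell$ has a simple geometric meaning. The centrifugal term $m^2f/r^2$ of the potential tends to $-m^2/\ell^2$ at the center. For $\omega=-i|\omega|$, the condition $\gamma>0$ says that $\omega^2$ lies below this value. The onset of the ladder is thus set by the core. By Theorems~\ref{thm1} and~\ref{thm2}(i), the smallest purely imaginary frequency for $c_n=1$ and $m\ge1$ obeys
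\begin{equation}
\frac{m}{\sqrt2\,\ell}<|\omega|<\frac m\ell+2\sqrt M .
\end{equation}

\section{Conclusion}\label{sec7}

For $m\neq0$ the BTZ black hole has infinitely many oscillatory scalar modes. An admissible regular core, however small, leaves at most $\lfloor m/(2\ell\sqrt M)\rfloor$ oscillatory pairs, and the rest of the spectrum is purely imaginary. For the simplest tower the bound is attained, and the BTZ limit is reached through infinitely many exceptional points with $\ell_k$ of order $1/k$.

Some questions remain open. We have bounded the bifurcation points but have not found them in closed form, and for general parameters we do not determine how many of the $2N$ extra modes oscillate. The three other towers tabulated in Ref.~\cite{Fernandes} have nonreal singularities in $a(u)$ and are not covered. Some sign condition on $a$ appears necessary, since oscillatory $m=0$ modes are found numerically for the Gauss--Bonnet BTZ black hole with $a'(0)>0$~\cite{CFO}. Massive fields and rotation also lie outside the present argument.

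\appendix

\section{Growth and asymptotics of the Jost function}\label{app1}

Here we prove Lemma~\ref{lem1}. Let $z=\sqrt{1-u}$ and let $y=\int_0^zdz/h$ be the tortoise distance from the boundary. Near the horizon $y=-\frac12\log u+y_*+O(u)$, which defines $y_*$. Equation~\eqref{radial} becomes
\begin{equation}\label{yform}
R_{yy}=\frac hzR_y+(s^2+q^2h)R .
\end{equation}
Put $\Lambda=2+|s|+q$ and $\Xi=|R|+|R_y|/\Lambda$. Below, $C$ denotes constants independent of $s$. When Eq.~\eqref{yform} is integrated towards the boundary, its first term decreases $|R_y|$. Gronwall's inequality therefore gives
\begin{equation}\label{gron}
|F(s)|\le\Xi(y_0)\,e^{C\Lambda y_0}\qquad(y_0>0),
\end{equation}
with $C$ depending only on the tower.

\emph{Analyticity and zeros.} Let $(\tilde R,\tilde P)$ be the solution of Eq.~\eqref{system} that is analytic at $u=1$ with value $(0,1)$ there. Then $F=R\tilde P-P\tilde R$. Both Frobenius solutions depend analytically on the parameters, apart from the simple poles in Eq.~\eqref{rec}, which $1/\Gamma(1+s)$ removes.

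For $s\ge0$, Eq.~\eqref{radial} shows that $R$ is positive and nondecreasing in $u$, so $F>0$. A mode with ${\rm Re}\,s>0$ would satisfy
\[
\int_0^1\Bigl[h|R'|^2+\frac{(s^2/h+q^2)|R|^2}{4(1-u)}\Bigr]du=0,
\]
which forces $s^2<0$, a contradiction. For imaginary $s\ne0$, the conserved flux ${\rm Im}(\bar RP)=-{\rm Im}\,s/2$ would have to vanish at $u=1$, which is also impossible.

\emph{Order.} Take $|s|$ half-integral, so that $|n+s|\ge1/2$ for all $n$. Let $\xi_n=\Lambda|R_n|+|P_n|$. Since $|a_j|\le C$ and $|b_j|\le C\Lambda^2$, Eq.~\eqref{rec} gives
\[
\xi_n\le\frac{C\Lambda(\Lambda+n)}{n|n+s|}\sum_{j<n}\xi_j .
\]
The prefactor is at most $C\Lambda^2$ for $n<2\Lambda$, and at most $C\Lambda/n$ for $n\ge2\Lambda$. Hence $\xi_n\le e^{C\Lambda\log\Lambda}(n+1)^{C\Lambda}$. Summing the series at $u=1/2$ and using Eq.~\eqref{gron} gives $|D|\le e^{C\Lambda\log\Lambda}$ on these circles. By the maximum principle $D$ has order at most one.

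\emph{Asymptotics.} The function $\chi=z^{-1/2}e^{-y_*s}R$ satisfies
\begin{equation}\label{schr}
\chi_{yy}=(s^2+q^2h+V_0)\chi,\quad V_0=z^{1/2}(z^{-1/2})_{yy},
\end{equation}
and $\chi=e^{-sy}[1+O(e^{-2y})]$ at large $y$. The function $z(y)$ is odd and analytic near $0$, analytic near each $y>0$, and analytic in $e^{-2y}$ for large ${\rm Re}\,y$. So for some $\delta>0$ the function
\[
W=q^2h+V_0-\frac{3}{4y^2}
\]
is analytic in $|\arg y|\le\delta$, bounded near $0$, and $O(|y|^{-2})$ at infinity.

For $|\arg s|\le\pi/2+\delta$, choose a ray in this sector on which $x=sy$ has $|\arg x|\le\pi/2$. Let
\[
\mathcal K(x)=\sqrt{2x/\pi}\,K_1(x),\qquad \mathcal I(x)=\sqrt{\pi x/2}\,I_1(x).
\]
The Bessel function $K_1$ has no zeros for $|\arg x|\le\pi/2$. In that half-plane, the expansions at $0$ and $\infty$~\cite{Olver} show that $|\mathcal K|$ is comparable to $|e^{-x}|(1+|x|^{-1/2})$, and that $|\mathcal I|\le C|e^{x}|(1+|x|^{-1/2})^{-3}$.

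Write $\chi=\mathcal K(sy)\eta(y)$ and $x'=sy'$. Variation of constants gives
\begin{gather*}
\eta(y)=1+\frac1s\int_y^\infty G(x,x')W(y')\eta(y')\,dy',\\
G=\mathcal K(x')\mathcal I(x')-\mathcal K(x')^2\,\mathcal I(x)/\mathcal K(x).
\end{gather*}
Since $|x'|\ge|x|$ and ${\rm Re}(x'-x)\ge0$, the bounds above give $|G|\le C$. As $W$ is integrable along the ray, iteration yields $\eta=1+O(|s|^{-1})$ uniformly. Finally, $z\sim y/a(1)$ and $\mathcal K(x)\sim\sqrt{2/(\pi x)}$ as $y\to0$. This gives Eq.~\eqref{asym}.

\section{The eikonal limit}\label{app2}

We prove the first statement of Theorem~\ref{thm2}(v). For ${\rm Re}\,\zeta>0$ define
\begin{align*}
\Phi_q(\zeta)&=\frac1q\log\bigl[e^{-y_*q\zeta}F(q\zeta)\bigr],\\
\Phi(\zeta)&=\int_0^\infty\bigl(\sqrt{\zeta^2+h}-\zeta\bigr)dy .
\end{align*}

\emph{Step 1: $\Phi_q\to\Phi$ for real $\zeta>0$.} On $[y_0,\infty)$, Eq.~\eqref{schr} with $s=q\zeta$ has no turning point, and $h$ and $V_0$ decay exponentially with their derivatives. The Liouville--Green theorem (Ref.~\cite{Olver}, Chap.~6, Theorem~2.1) gives $|\chi_y(y_0)|\le Cq\chi(y_0)$ and
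\[
\frac{\log\chi(y_0)}{q}\to-\zeta y_0+\int_{y_0}^\infty\bigl(\sqrt{\zeta^2+h}-\zeta\bigr)dy
\]
as $q\to\infty$. Now $F$ is bounded below by $R(y_0)$ and above by Eq.~\eqref{gron}. Let $q\to\infty$ and then $y_0\to0$.

\emph{Step 2: $\Phi$ is singular at $\zeta_0=i/L_{\rm eff}$.} We have
\[
\Phi''(\zeta)=\int_0^1(\zeta^2+h)^{-3/2}dz,
\]
with $0\le L_{\rm eff}^{-2}-h\le Cz^2$. The boundary values of $|\Phi''|$ at $\zeta=i\tau$ are $\int_0^1(\tau^2-h)^{-3/2}dz$ for $\tau>1/L_{\rm eff}$. They diverge as $\tau\downarrow1/L_{\rm eff}$.

\emph{Step 3: the singularity requires zeros.} Let $q\zeta_j$ be the $2N\le q/\ell$ zeros of $Q$, so that ${\rm Re}\,\zeta_j<0$. Equations~\eqref{Q} and~\eqref{logE} give
\begin{align*}
\Phi_q'(\zeta)={}&\frac1q\sum_{j=1}^{2N}\frac1{\zeta-\zeta_j}-\frac1q\sum_{k=1}^{2N}\frac1{\zeta+k/q}\\
&-\int_J\frac{dt}{(t+q\zeta)^2}.
\end{align*}
This family is locally bounded in ${\rm Re}\,\zeta>0$. By Step~1 and Vitali's theorem~\cite{Titchmarsh}, $\Phi_q'\to\Phi'$ there.

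Let $U$ be the disc of radius $\varepsilon$ about $\zeta_0$, where we may assume $\varepsilon<1/L_{\rm eff}$. Suppose that along some sequence $q\to\infty$ only $o(q)$ of the $\zeta_j$ lie in $U$. Deleting their terms from $\Phi_q'$ does not change its limit in ${\rm Re}\,\zeta>0$. The resulting functions are analytic and locally bounded on $U\cup\{{\rm Re}\,\zeta>0\}$. By Vitali's theorem again, $\Phi'$ extends analytically to $U$, contradicting Step~2.

Hence $U$ contains at least a fixed multiple of $q$ zeros for all large $q$. Since $\omega=im\zeta$ and the spectrum is symmetric under $\omega\to-\bar\omega$, the claim follows.

\end{document}
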